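# A short proof of the primal–dual bound for Euclidean k-means

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahmadian, Norouzi-Fard, Svensson and Ward proved that Euclidean $k$-means has a $(6.357\ldots+\varepsilon)$-approximation, and that its standard LP has integrality gap at most $6.357\ldots$. Most of their proof constructs a polynomial-length sequence of slowly changing dual solutions. We show that this sequence is unnecessary. Bisection on the unmodified Jain–Vazirani dual, followed by an elementary exchange argument, gives $k+1$ centers with essentially no loss. A short enumeration then removes the extra center. The algorithm is deterministic, its guarantee is relative to the LP, and the proof is self-contained.

## 1. Introduction

Let $D$ be a collection of $n$ *clients* and $F$ a finite set of *facilities*, all points of $\mathbb R^\ell$, and let $k\ge1$ be an integer. Write $d$ for Euclidean distance and $c=d^2$. For $S\subseteq F$, let
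$$c(j,S)=\min_{i\in S}c(i,j),\qquad \operatorname{cost}(S)=\sum_{j\in D}c(j,S).$$
Let $\mathrm{OPT}$ be the least cost of a set of at most $k$ facilities. The standard relaxation is
$$\mathrm{LP}=\min\Big\{\sum_{i,j}c(i,j)x_{ij}\ :\ \sum_i x_{ij}\ge1\ \ \forall j,\quad 0\le x_{ij}\le y_i\ \ \forall i,j,\quad \sum_i y_i\le k\Big\}.$$
In the usual, *continuous* $k$-means problem, the centers may be any points of $\mathbb R^\ell$. Algorithms receive rational coordinates, and both $k$ and $\ell$ are part of the input.

**Theorem.** Let $\rho=25/4$ and fix $\varepsilon>0$.

1. Every instance satisfies $\mathrm{OPT}\le\rho\cdot\mathrm{LP}$.
2. A deterministic polynomial-time algorithm finds at most $k$ facilities of cost at most $(\rho+\varepsilon)\,\mathrm{LP}$.
3. Continuous $k$-means has a deterministic polynomial-time $(\rho+\varepsilon)$-approximation.

Since $25/4<6.357$, this contains the main theorem of Ahmadian et al. [1, Theorem 1.1]. Section 8 derives their other two theorems from the same proof.

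### Previous results

Local search gives ratio $9+\varepsilon$ [13]. I know of three routes to a ratio of $6.357\ldots$ or better.

* **Primal–dual.** The proof in [1] raises facility prices one at a time. It repairs the dual solution after each increase, using buckets, shifted thresholds, and exceptional clients and facilities. The improvements to $6.12903$ [10] and $5.912$ [8] reuse this machinery.
* **Greedy dual fitting.** This gives $4+\varepsilon$ [7] and $3+\ln2+\varepsilon$ [2]. Following [9], these papers first open $k+O_\varepsilon(\log n)$ centers. They then need a separate randomized algorithm for $\Omega(1/\log n)$-stable instances.
* **Iterative randomized rounding.** This gives $4+\varepsilon$ [5] and $11/3+\varepsilon$ [6], the best ratio I know of. The basic rounding is simple, but it opens $k$ centers only in expectation. Enforcing the budget takes a pipage-rounding preprocessing step, a biased version of the rounding with a tail bound, and the Li–Svensson reduction [14].

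The last two routes compare their final $k$-center solution with $\mathrm{OPT}$, so they do not by themselves give the integrality gap.

### What is new

The contribution is the proof, not the ratio. The Jain–Vazirani dual can be very sensitive to the facility price, which is why [1] replaces it. But its sensitivity is at most $2^n$ (Lemma 1), and bisection overcomes this in $n$ extra steps.

The real obstacle to bisection is that it ends with two unrelated maximal independent sets, one too large and one possibly too small. The main new step is an exchange lemma (Lemma 3), which moves between them using **a single center that the dual does not pay for**. We also give a short way to remove one center from a given solution (Lemma 5). It adapts ideas of Li and Svensson [14] and of Awasthi, Blum and Sheffet [4], and it avoids the sparsification step of [14].

The other ingredients are known, and all are proved below.

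* The dual process is due to Jain and Vazirani [12].
* Archer, Rajagopalan and Shmoys [3] bounded the $k$-median gap using continuity and maximum independent sets.
* Lemma 2 follows the per-client analysis of [1], including the minimum of two duals, with the refinement of [10].
* Unpaid centers, $O_\varepsilon(\log n)$ of them, appear in [9].

We write $[x]^+=\max(x,0)$, and $S+v$ and $S-v$ for adding and removing an element. Put $\delta=9/4$. We use only the following facts about the constants:
$$\delta\ge1,\qquad \rho=(1+\sqrt\delta)^2,\qquad (\rho-\tfrac12)\,\delta\ge2\rho. \tag{1}$$

## 2. The dual solution

Fix a *price* $\lambda\ge0$. For $\alpha\in\mathbb R_{\ge0}^D$, the *load* of facility $i$ is $\sum_j[\alpha_j-c(i,j)]^+$. If every load is at most $\lambda$, then
$$\sum_j\alpha_j-k\lambda\le\mathrm{LP}. \tag{2}$$
Indeed, every feasible $(x,y)$ satisfies
$$\sum_j\alpha_j\le\sum_{i,j}x_{ij}\alpha_j\le\sum_{i,j}x_{ij}c(i,j)+\sum_iy_i\sum_j[\alpha_j-c(i,j)]^+\le\sum_{i,j}x_{ij}c(i,j)+k\lambda.$$

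The Jain–Vazirani process starts at $\alpha=0$ and raises all unfrozen $\alpha_j$ at unit speed. A facility is *tight* when its load equals $\lambda$. Client $j$ *freezes* as soon as $\alpha_j\ge c(i,j)$ for some tight facility $i$. We fix one such facility and call it the *witness* $w_j$. Every client $j$ freezes by time $\lambda+c(j,F)$. We call the final vector $\alpha$ the *dual at price $\lambda$*.

The load of a tight facility never grows again, so all loads stay at most $\lambda$ and (2) applies. At the moment $j$ freezes, the clients that remain unfrozen contribute nothing to $w_j$. Hence
$$c(w_j,j)\le\alpha_j\qquad\text{and}\qquad\sum_{h:\ \alpha_h\le\alpha_j}[\alpha_h-c(w_j,h)]^+=\lambda. \tag{3}$$

For rational $\lambda$, the process runs exactly in polynomial time. The loads are piecewise linear in time, with $O(n)$ pieces each. Each freezing time is either some $c(i,j)$ or the solution of a linear equation with integer slope at most $n$. So a common denominator grows by a factor of at most $n$ per client.

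**Lemma 1.** The duals $\alpha,\alpha'$ at prices $\lambda,\lambda'$ satisfy $\|\alpha-\alpha'\|_1\le(2^n-1)\,|\lambda-\lambda'|$.

*Proof.* Let $m_j=\min(\alpha_j,\alpha'_j)$ and $e_j=|\alpha_j-\alpha'_j|$. Number the clients so that $m_1\le\dots\le m_n$. Fix $j$, and assume by symmetry that $\alpha_j\le\alpha'_j$. Let $i$ be the witness of $j$ at price $\lambda$. The load of $i$ under $\alpha'$ is at most $\lambda'$, so (3) gives
$$\lambda'-\lambda\ \ge\sum_{h:\ \alpha_h\le\alpha_j}\Big([\alpha'_h-c(i,h)]^+-[\alpha_h-c(i,h)]^+\Big).$$
The term $h=j$ equals $e_j$, because $\alpha_j\ge c(i,j)$. A term with $h<j$ is at least $-e_h$. A term with $h>j$ is nonnegative, because $\alpha'_h\ge m_h\ge m_j=\alpha_j\ge\alpha_h$. Thus
$$e_j\le|\lambda-\lambda'|+\sum_{h<j}e_h.$$
By induction $e_j\le2^{j-1}|\lambda-\lambda'|$. Summing over $j$ proves the lemma. ∎

## 3. Bounding the cost

A *candidate* is a pair $(i,t)$ with $i\in F$ and $t\ge0$. The dual at price $\lambda$ supplies the set of candidates
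$$W_\lambda=\{(w_j,\alpha_j):j\in D\}.$$
Two candidates $(i,t)$ and $(i',t')$ *conflict* if
$$c(i,i')\le\delta\min(t,t').$$
In particular, each candidate conflicts with itself.

A set of candidates is *independent* if no two distinct members conflict. A set $X$ *dominates* a set $W$ if every member of $W$ conflicts with some member of $X$. Thus a maximal independent subset of $W$ dominates $W$. We write $c(j,X)$ and $\operatorname{cost}(X)$ for the costs of the set of facilities appearing in $X$.

**Lemma 2.** Let $0\le\lambda'\le\lambda$, let $\eta=\lambda-\lambda'$, and let $\alpha$ be the dual at price $\lambda$. Suppose $I\subseteq X\subseteq W_\lambda\cup W_{\lambda'}$, where $I$ is independent and $X$ dominates $W_\lambda$. Then
$$\operatorname{cost}(X)\le\rho\Big(\sum_j\alpha_j-|I|\,(\lambda-2^n\eta)\Big).$$

*Proof.* Let $\alpha'$ be the dual at price $\lambda'$, and let $m_j=\min(\alpha_j,\alpha'_j)$. Client $j$ *pays* candidate $(i,t)$ the amount $[m_j-c(i,j)]^+$ if $m_j\le t$, and nothing otherwise.

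Each candidate in $W_\lambda\cup W_{\lambda'}$ satisfies (3) at its own price, and every client $h$ in that sum has $m_h\le t$. By Lemma 1, the candidate therefore receives at least
$$\lambda'-\|\alpha-\alpha'\|_1\ge\lambda-2^n\eta.$$
Let $p_j$ be the total that $j$ pays to members of $I$. It suffices to prove, and then sum over $j$, the inequality
$$c(j,X)+\rho\,p_j\le\rho\,\alpha_j. \tag{4}$$
Let $s$ be the number of members of $I$ to which $j$ pays a positive amount.

*Case $s=0$.* The candidate $(w_j,\alpha_j)\in W_\lambda$ conflicts with some $(i,t)\in X$. So
$$d(j,i)\le d(j,w_j)+d(w_j,i)\le(1+\sqrt\delta)\sqrt{\alpha_j}.$$
Squaring gives (4).

*Case $s\ge1$.* Let $(i_1,t_1),\dots,(i_s,t_s)$ be these members, and put $C=\sum_r c(i_r,j)$. They are independent and each $t_r\ge m_j$, so their pairwise squared distances exceed $\delta m_j$. Therefore
$$\binom s2\delta m_j\le\sum_{r<r'}\|i_r-i_{r'}\|^2=sC-\Big\|\sum_r(i_r-j)\Big\|^2\le sC. \tag{5}$$
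This gives $C\ge\frac\delta2(s-1)m_j$. Since $c(j,X)\le C/s$ and $p_j=sm_j-C$,
$$c(j,X)+\rho p_j\le\rho sm_j-\big(\rho-\tfrac1s\big)C\le\rho m_j+(s-1)m_j\Big(\rho-\big(\rho-\tfrac1s\big)\tfrac\delta2\Big).$$
The last term vanishes for $s=1$, and it is nonpositive for $s\ge2$ by (1). As $m_j\le\alpha_j$, (4) follows. ∎

In view of (2), we want $|I|=k$ and $X$ as small as possible.

## 4. The exchange lemma

The next lemma holds in any finite graph. As above, a vertex dominates itself and its neighbors.

**Lemma 3.** Let $W$ be a set of vertices, and let an independent set $I$ of size $k$ be given.

**(a)** Suppose we are also given an independent set $J$ that dominates $W$, with $|J|\le k$. Then in polynomial time we can find an independent set $I^*$ of size $k$ and a vertex $v$ such that $I^*+v$ dominates $W$.

**(b)** If $W$ contains no independent set of size $k+1$, then some independent set of size $k$ dominates $W$.

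*Proof.* (a) We bring the vertices of $J$ into $I$ one at a time. Throughout, $I$ stays independent, keeps size $k$, and never loses a vertex of $J$.

Take $v\in J\setminus I$. While $v$ has a neighbor $u\in I$, do the following.

* If $I+v$ dominates $W$, stop and return $I$ and $v$.
* Otherwise choose $z\in W$ not dominated by $I+v$, and replace $I$ by $I-u+z$.

The replacement keeps $I$ independent and lowers the number of neighbors of $v$ in $I$. Also $u\notin J$, because $u$ is adjacent to $v\in J$.

Unless we stop, $v$ has no neighbor in $I$ after at most $k$ replacements. We then replace any member of $I\setminus J$ by $v$. Such a member exists because $|I\cap J|\le|J|-1<k$. Then we take the next $v$.

If we never stop, then $J\subseteq I$ after at most $k$ rounds. Now $I$ itself dominates $W$, and any $v$ will do.

(b) Among the independent sets of size $k$, choose $I^*$ with the most vertices in $W$. Suppose it fails to dominate some $z\in W$. Then $I^*+z$ is independent and has size $k+1$, so it contains a vertex $u\notin W$. The set $I^*-u+z$ contradicts the choice of $I^*$. ∎

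## 5. Bisection

**Proposition 4.**

**(a)** Given $\tau\in(0,1)$, we can find at most $k+1$ facilities of cost at most $\rho\,\mathrm{LP}+\tau$, in time polynomial in the input size and $\log(1/\tau)$.

**(b)** $\mathrm{OPT}\le\rho\,\mathrm{LP}$.

*Proof.* (a) At each price $\lambda$ that we examine, we greedily choose a maximal independent subset $J_\lambda$ of $W_\lambda$.

If $|J_0|\le k$, apply Lemma 2 with $\lambda=\lambda'=0$ and $I=X=J_0$. With (2), it gives $\operatorname{cost}(J_0)\le\rho\,\mathrm{LP}$, and we are done. So assume $|J_0|>k$.

Let $R$ be the largest squared distance between two facilities. At price $nR$, (3) gives $n\alpha_j\ge nR$ for every $j$. So all candidates in $W_{nR}$ conflict, and $|J_{nR}|=1\le k$.

Bisect the interval $[0,nR]$, maintaining endpoints $\lambda'<\lambda$ with
$$|J_{\lambda'}|>k\ge|J_\lambda|.$$
This requires no monotonicity, since the midpoint can always replace one of the endpoints. Stop when $\eta=\lambda-\lambda'\le\tau/(\rho k2^n)$, which takes polynomially many steps.

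Apply Lemma 3(a) to the conflict graph on $W_\lambda\cup W_{\lambda'}$. Take $W=W_\lambda$ and $J=J_\lambda$, and let $I$ consist of any $k$ members of $J_{\lambda'}$. By Lemma 2 and (2), the resulting set $X=I^*+v$ satisfies
$$\operatorname{cost}(X)\le\rho\Big(\sum_j\alpha_j-k\lambda\Big)+\rho k2^n\eta\le\rho\,\mathrm{LP}+\tau.$$

(b) Running time is now irrelevant. Repeat the argument with each $J_\lambda$ an independent subset of $W_\lambda$ of *maximum* size. Then Lemma 3(b) applies, so we may take $X=I^*$, which has size $k$. Hence $\mathrm{OPT}\le\rho\,\mathrm{LP}+\tau$ for every $\tau\in(0,1)$. ∎

## 6. Removing one center

This step uses only the triangle inequality.

**Lemma 5.** Let $0<\varepsilon\le1$. Given $S\subseteq F$ with $|S|=k+1$, we can find at most $k$ facilities of cost at most $(1+\varepsilon)^2M$, where $M=\max(\operatorname{cost}(S),\mathrm{OPT})$. The running time is $|F|^{O(\varepsilon^{-3})}$ times a polynomial in the input size.

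The idea is that if no center is cheap to delete, then all but a constant number of centers lie very close to optimal ones. We guess the exceptions and optimize each remaining center separately.

*Proof.* Put $\gamma=\varepsilon/12$ and $q=16/(\varepsilon\gamma^2)$. For $a\in S$, define
$$r_a=d(a,S-a),\qquad B_a=\{i\in F:d(i,a)\le\gamma r_a\},\qquad K_a=\{j\in D:d(j,a)\le r_a/3\}.$$
Distinct $a,b\in S$ satisfy $d(a,b)\ge\max(r_a,r_b)>0$. So the sets $B_a$ are pairwise disjoint, and so are the sets $K_a$.

**Algorithm.** Return the cheapest of the following solutions, each of which has at most $k$ facilities.

* The set $S-a$, for each $a\in S$.
* The set $Q\cup\{f_a:a\in S\setminus U\}$, for each $U\subseteq S$ and $Q\subseteq F$ with $|Q|<|U|\le q$. Here $f_a\in B_a$ is chosen to minimize $\sum_{j\in K_a}c(j,Q+f_a)$.

If some $S-a$ costs at most $(1+\varepsilon)M$, we are done. So assume
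$$\operatorname{cost}(S-a)-\operatorname{cost}(S)>\varepsilon M\qquad\text{for all }a\in S. \tag{6}$$

**The right choice of $U$ and $Q$.** Let $O$ be an optimal solution, and let
$$U=\{a\in S:B_a\cap O=\emptyset\}.$$
For each $a\in S\setminus U$, choose $o_a\in B_a\cap O$. These facilities are distinct. Let $Q$ consist of the other members of $O$. Then $|Q|\le k-(k+1-|U|)<|U|$, and in particular $U\ne\emptyset$.

To bound $|U|$, assign each client to a nearest member of $S$, and write $d_j=d(j,S)$ and $d_j^*=d(j,O)$. If $j$ is assigned to $a\in U$, then $\gamma r_a<d(a,O)\le d_j+d_j^*$. Hence
$$d(j,S-a)\le d_j+r_a\le\frac2\gamma\,(d_j+d_j^*).$$
Deleting $a$ affects only the clients assigned to $a$. Summing (6) over $a\in U$ therefore gives
$$|U|\,\varepsilon M<\frac4{\gamma^2}\sum_j(d_j+d_j^*)^2\le\frac{16M}{\gamma^2}.$$
The strict inequality forces $M>0$, and so $|U|<q$. Thus the algorithm tries this pair $(U,Q)$.

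**Its cost.** First consider a client $j\in K_a$ with $a\in S\setminus U$. For any other $b\in S\setminus U$, since $\gamma\le1/6$,
$$d(j,o_b)\ge d(a,b)-\tfrac13r_a-\gamma r_b\ge\big(\tfrac23-\gamma\big)d(a,b)\ge\big(\tfrac13+\gamma\big)r_a\ge d(j,o_a).$$
So $c(j,O)=c(j,Q+o_a)$. By the choice of $f_a$, the clients of $K_a$ together cost no more in our solution than in $O$.

Now let $j$ lie in none of these sets $K_a$, and consider a nearest member of $O$. If it is in $Q$, our solution contains it. Otherwise it is some $o_a$. Since $j\notin K_a$, we have $d_j^*\ge(\frac13-\gamma)r_a\ge r_a/6$, and so
$$d(j,f_a)\le d_j^*+2\gamma r_a\le(1+\varepsilon)\,d_j^*.$$
The total cost is therefore at most $(1+\varepsilon)^2\,\mathrm{OPT}$. ∎

## 7. Proof of the theorem

**Part 1** is Proposition 4(b).

**Part 2.** Assume $\varepsilon\le1/2$, and scale the coordinates to be integers. Proposition 4(a) with $\tau=\varepsilon$ gives a set $S$ with $|S|\le k+1$ and $\operatorname{cost}(S)\le\rho\,\mathrm{LP}+\varepsilon$. Its cost is either $0$ or at least $1$. In both cases,
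$$\operatorname{cost}(S)\le\frac{\rho\,\mathrm{LP}}{1-\varepsilon}.$$
By Part 1, $\mathrm{OPT}$ obeys the same bound. Return $S$ if $|S|\le k$, and otherwise apply Lemma 5. The result has at most $k$ facilities, and its cost is at most
$$\frac{(1+\varepsilon)^2}{1-\varepsilon}\,\rho\,\mathrm{LP}=(\rho+O(\varepsilon))\,\mathrm{LP}.$$
Rescaling $\varepsilon$ proves Part 2.

**Part 3.** We use the sampling argument of Inaba, Katoh and Imai [11]. Let $N=\lceil1/\varepsilon\rceil$, and let $F$ be the set of averages of $N$ clients, with repetition allowed. Then $|F|\le n^N$.

Let $P$ be a cluster of an optimal continuous solution, with centroid $\mu$. Let $z\in F$ be the average of $N$ independent uniform samples from $P$. Then
$$\mathbb E\sum_{j\in P}\|j-z\|^2=\sum_{j\in P}\|j-\mu\|^2+|P|\,\mathbb E\|z-\mu\|^2=\Big(1+\frac1N\Big)\sum_{j\in P}\|j-\mu\|^2.$$
So some point of $F$ serves $P$ at no more than $1+\varepsilon$ times its optimal cost. For this $F$, both $\mathrm{OPT}$ and $\mathrm{LP}$ are therefore at most $1+\varepsilon$ times the continuous optimum. Apply Part 2 and rescale $\varepsilon$. ∎

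## 8. Other constants and objectives

**The constant of [10].** The conditions (1) hold for every $\delta\ge\delta_0\approx2.1777$, where $\delta_0$ makes the last inequality tight. Taking rational $\delta$ arbitrarily close to $\delta_0$ from above proves the theorem with $\rho=(1+\sqrt{\delta_0})^2\approx6.129$.

**General metric $k$-means** [1, Theorem 1.3]. Parts 1 and 2 use Euclidean geometry only in (5). In a general metric, take $\delta=4$ and $\rho=9$. If $j$ pays a positive amount to two candidates, their facilities are less than $2\sqrt{m_j}$ apart, so the candidates conflict. Thus $s\le1$ in Lemma 2, and (5) is not needed. This gives integrality gap at most $9$ and ratio $9+\varepsilon$.

**Euclidean $k$-median** [1, Theorem 1.2]. Take $c=d$, $\delta=8/5$ and $\rho=1+\delta=2.6$, and assume exact arithmetic on distances. The case $s=0$ of Lemma 2 is again the triangle inequality. For $s\ge1$, each $d(i_r,j)$ is less than $m_j$ and the pairwise distances exceed $\delta m_j$. The identity in (5) then gives
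$$m_jC\ge\sum_r d(i_r,j)^2\ge\frac{\delta^2}2(s-1)m_j^2.$$
So (4) follows as before from $(\rho-\frac12)\delta^2=5.376\ge2\rho$. In Lemma 5, the counting bound becomes $|U|\,\varepsilon M<4M/\gamma$, and the rest of the argument is unchanged. This gives integrality gap at most $2.6$ and ratio $2.6+\varepsilon$, which implies the bound $2.633$ of [1].
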